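# Counting colored maps of every genus free-probabilistically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdesselam and Anderson expressed the number of colored planar maps as a sum, over trees, of integrated moments of correlated semicircular variables. We prove a closed formula of the same kind for every genus, with one-face maps in place of trees. It allows noncommuting face weights, has a non-orientable version, and gives operator-norm bounds in every genus. We deduce that the topological expansion of a weakly coupled multi-matrix model has remainder at most $C^h(2h)!\,N^{-2h}$, for all orders $h$ and all sizes $N$. Optimal truncation therefore gives an error $O(e^{-cN})$. This holds for real polynomial potentials, under a cutoff or a convexity assumption, and with explicit constants for a class of complex non-polynomial potentials.

## 1. Introduction

### 1.1 Previous results

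Abdesselam and Anderson [AA, Theorem 2.3.5] proved the planar formula. Their closing remark suggests a generalization to higher genus.

Parraud [P] expressed every term of the $1/N$ expansion of a single trace through semicircular variables. Parraud and Schnelli [PS] extended this to maps with any number of vertices. So free-probabilistic expressions in higher genus are known. They are compositions of recursively defined operators, acting on polynomials in recursively constructed families of variables.

The topological expansion of matrix integrals was proved in [EM] for one matrix and in [GM, M] for several. In [PS] it holds for polynomial potentials on a range of real couplings independent of the order $h$, and is stated with error $O(N^{-2h})$ for each fixed $h$. Smooth noncommutative potentials are treated in [JNP]. Gurau and Krajewski [GK] allow complex couplings in the quartic one-matrix model.

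Bounds uniform in the order are known for smooth trace statistics of non-interacting Gaussian matrices [P, CGV, CN]. Collins and Nagatsu [CN] deduce a formal genus expansion for smooth potentials and leave its convergence open. To my knowledge, no exponentially accurate expansion was known for general interacting multi-matrix models.

### 1.2 The formula

Let $\theta$ be a permutation of $[n]=\{1,\dots,n\}$ with $k$ cycles, called vertices, and let $\gamma$ be a coloring of $[n]$. Write $c(\cdot)$ for the number of cycles. A *matching* is an involution of $[n]$, identified with its set of 2-cycles, called edges.

Let $\mathrm{Map}_g(\theta)$ be the set of perfect matchings $\iota$ such that $\langle\theta,\iota\rangle$ is transitive and
$$k-n/2+c(\theta\iota)=2-2g.$$
The cycles of $\theta\iota$ are the faces. Let $\mathrm{Map}_g(\theta,\gamma)$ be the subset on which $\gamma\circ\iota=\gamma$.

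Throughout, put
$$m=k-1+2g.$$
A *skeleton* of genus $g$ is a matching $\tau$ with $m$ edges such that $\theta\tau$ is an $n$-cycle. Let $\mathrm{Sk}_g(\theta)$ be the set of these. Place $[n]$ on a circle in the order $\theta\tau$ and draw the edges of $\tau$ as chords. For $x\in[0,1]^\tau$ and fixed points $a,a'$ of $\tau$, set
$$W_{\tau,x}(a,a')=\min\{x_e:\ e\in\tau\text{ separates }a\text{ from }a'\},\qquad \min\emptyset=1.$$

**Theorem 1.** *The matrix $W_{\tau,x}$ is positive semidefinite. Let $(s_a)$ be a centered semicircular family, indexed by the fixed points of $\tau$, with covariance*
$$\varphi(s_as_{a'})=W_{\tau,x}(a,a')\,\mathbf 1\{\gamma(a)=\gamma(a')\}.$$
*Then, for every $g\ge0$,*
$$|\mathrm{Map}_g(\theta,\gamma)|=\sum_{\substack{\tau\in \mathrm{Sk}_g(\theta)\\ \gamma\circ\tau=\gamma}}\ \int_{[0,1]^\tau}\varphi\Big(\prod_{a:\,\tau a=a}s_a\Big)\,dx,\tag{1}$$
*where the product is taken in the cyclic order $\theta\tau$.*

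The case $g=0$ is exactly the theorem of [AA]. Section 2 also gives a weighted version and a version for all closed surfaces. Section 3 extends the operator-norm bound of [AA] to every genus. It also proves that the GUE series of [CN] converge for real-analytic test functions.

### 1.3 Consequences for matrix integrals

Let $X=(X_1,\dots,X_r)$ be independent $N\times N$ GUE matrices with entry variance $1/N$. Put $X(v)=\sum_j v_jX_j$ for $v\in\mathbb R^r$. Write $\|X\|=\max_j\|X_j\|_{\rm op}$ and $\mathrm{tr}=N^{-1}\mathrm{Tr}$.

For polynomials $P_i$ in $X$ and deterministic matrices, Wick's formula gives the classical expansion of the joint cumulant:
$$K^N(P_1,\dots,P_k):=N^{k-2}\,\mathrm{Cum}(\mathrm{Tr}P_1,\dots,\mathrm{Tr}P_k)=\sum_{g\ge0}N^{-2g}\kappa_g(P_1,\dots,P_k).\tag{2}$$
Here $\kappa_g$ is multilinear, and on words it is the sum over maps of genus $g$ on the left of (5) below. It depends on $N$ only through the deterministic matrices.

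An *exponential word* is a product
$$U=b_0e^{\mathrm iX(v_1)}b_1\cdots e^{\mathrm iX(v_p)}b_p,$$
where the $b_j$ are deterministic contractions. Its *length* is $\ell=\sum_j|v_j|$, assumed positive. Expanding the exponentials defines $\kappa_g$ on such words.

**Theorem 2.** *Let $U_1,\dots,U_k$ be exponential words of lengths $\ell_1,\dots,\ell_k$, and put $L=\sum_i\ell_i$. For all $N,k,r\ge1$ and $h\ge0$,*
$$\Big|K^N(U_1,\dots,U_k)-\sum_{g<h}N^{-2g}\kappa_g(U_1,\dots,U_k)\Big|\le\frac{\ell_1\cdots\ell_k\,L^{k-2}}{(2h)!}\Big(\frac{L^2}{2N}\Big)^{2h}.$$

For a potential $V$, define the genus $g$ free energy
$$F_g(z)=\sum_{k\ge1}\frac{z^k}{k!}\,\kappa_g(\underbrace{V,\dots,V}_{k}).$$

**Theorem 3.** *Let $V=\int U\,d\lambda(U)$, where $\lambda$ is a complex measure on exponential words. Suppose that $M=\int\ell e^{\rho\ell}\,d|\lambda|<\infty$ for some $\rho>0$. For $z\in\mathbb C$ put*
$$q=|z|M/\rho,\qquad A=\rho^2(1-q)^2/2.$$
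*On the disc $q<1$, the function $Z^N(z)=\mathbb Ee^{zN\mathrm{Tr}V}$ has no zeros and every $F_g$ converges. On this disc, for all $N,h\ge1$,*
$$\Big|N^{-2}\log Z^N(z)-\sum_{g<h}N^{-2g}F_g(z)\Big|\le\frac{\rho^2}{12h^2}\,\frac{(2h)!}{(AN)^{2h}}.\tag{3}$$
*If $AN\ge2$ and $h=\lfloor AN/2\rfloor$, the error is at most $3\rho^2e^{-AN}$. The condition $q<1$ cannot be replaced by $q<c$ for any $c>1$.*

For example, $V$ may be any polynomial without constant term in resolvents $(X_j-w)^{-1}$ with $|\mathrm{Im}\,w|>\rho$. It need not be self-adjoint.

**Theorem 4.** *Let $V=V^*$ and $P$ belong to $\mathbb C\langle X_1,\dots,X_r\rangle$, and let $2<R<\infty$. For real $z$, put*
$$Z^N(z)=\mathbb E\big[e^{zN\mathrm{Tr}V}\mathbf 1_{\|X\|\le R}\big],$$
*and let $\mu_z$ be the corresponding probability measure. Put $\Phi_g(z)=\sum_{j\ge0}\frac{z^j}{j!}\kappa_g(P,V,\dots,V)$, with $j$ copies of $V$.*

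*There are $z_0,C>0$ such that, for $|z|\le z_0$, all the series $F_g$ and $\Phi_g$ converge, and for all $N,h\ge1$,*
$$\Big|\frac{\log Z^N(z)}{N^2}-\sum_{g<h}\frac{F_g(z)}{N^{2g}}\Big|+\Big|\mu_z(\mathrm{tr}P)-\sum_{g<h}\frac{\Phi_g(z)}{N^{2g}}\Big|\le\frac{C^h(2h)!}{N^{2h}}.\tag{4}$$
*The same holds with $R=\infty$ for those $z$ at which $\frac14\sum_j\mathrm{Tr}X_j^2-z\mathrm{Tr}V$ is convex. The growth $(2h)!$ is optimal up to exponential factors.*

Taking $h$ to be a small multiple of $N$ makes the right side of (4) $O(e^{-cN})$.

## 2. Proof of the formula

We prove a weighted version. Let $\mathcal B$ be a unital $C^*$-algebra with a faithful tracial state $\varphi$. Give each $a\in[n]$ a vector $v_a\in\mathbb R^r$ and an element $b_a\in\mathcal B$. For a matching $\tau$ and a permutation $\sigma$, write
$$v(\tau)=\prod_{\{a,a'\}\in\tau}\langle v_a,v_{a'}\rangle,\qquad \varphi_\sigma(b)=\prod_{\text{cycles }(a_1\dots a_p)\text{ of }\sigma}\varphi(b_{a_1}\cdots b_{a_p}).$$

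**Theorem 1′.** *For fixed points $a$ of $\tau$, let $(s_a)$ be a centered semicircular family, free from $\mathcal B$, with covariance $W_{\tau,x}(a,a')\langle v_a,v_{a'}\rangle$. Put $s_a=1$ if $\tau a\neq a$. Then*
$$\sum_{\iota\in\mathrm{Map}_g(\theta)}v(\iota)\,\varphi_{\theta\iota}(b)=\sum_{\tau\in\mathrm{Sk}_g(\theta)}v(\tau)\int_{[0,1]^\tau}\varphi_{\theta\tau}\big((b_as_a)_{a\in[n]}\big)\,dx.\tag{5}$$

Theorem 1 is the case where $b_a=1$ and $v_a$ is the basis vector indexed by $\gamma(a)$. When $(\mathcal B,\varphi)=(M_N(\mathbb C),\mathrm{tr})$, the left side is $\kappa_g$ of the words $\prod_a b_aX(v_a)$ read around the vertices.

The proof selects a random minimum spanning tree of the *dual* graph. Decomposing a map along a spanning tree is classical [WL, E]. The link between minimum spanning trees and forest-formula weights appears in [AR, RW]. What we add is that the dual choice leaves only noncrossing chords, and that their weights form a covariance matrix.

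**Lemma 5.** *$W_{\tau,x}$ is positive semidefinite and has unit diagonal.*

*Proof.* For $t\in[0,1]$, write $a\sim_t a'$ if no chord $e$ with $x_e\le t$ separates $a$ from $a'$. This is an intersection of equivalence relations, so its indicator matrix is positive semidefinite with unit diagonal. Finally,
$$W_{\tau,x}(a,a')=\int_0^1\mathbf 1\{a\sim_t a'\}\,dt.\qquad∎$$

By the Schur product theorem, the semicircular families above exist.

Recall that multiplying a permutation by a transposition $(a\,a')$ merges the cycles of $a$ and $a'$ if they differ, and otherwise splits their common cycle. Hence, for an $n$-cycle $\sigma$ and a matching $\pi$,
$$c(\sigma\pi)=|\pi|+1\iff \pi\text{ is noncrossing in the cyclic order }\sigma.\tag{6}$$
Indeed, noncrossing chords each split a cycle. If two chords cross, apply those two first; the second one merges.

The *dual graph* of $\iota$ has the faces as vertices. Each edge $\{a,a'\}\in\iota$ joins the faces containing $a$ and $a'$. If $\pi$ is a spanning tree and $p\in\pi$, the *fundamental cut* of $p$ is the set of edges joining the two components of $\pi\setminus p$.

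**Lemma 6.** *The relation $\iota=\tau\sqcup\pi$ gives a bijection between the following two sets:*

- *pairs $(\iota,\pi)$, where $\iota\in\mathrm{Map}_g(\theta)$ and $\pi$ is a spanning tree of its dual graph;*
- *pairs $(\tau,\pi)$, where $\tau\in\mathrm{Sk}_g(\theta)$ and $\pi$ is a perfect matching of the fixed points of $\tau$ that is noncrossing in the order $\theta\tau$.*

*The fundamental cut of $p\in\pi$ consists of $p$ and the edges of $\tau$ that separate the two ends of $p$.*

*Proof.* Put $\sigma=\theta\tau$. Then $\sigma=(\theta\iota)\pi$ and $\sigma\pi=\theta\iota$.

Suppose that $\pi$ is a spanning tree of the dual graph. Multiply $\theta\iota$ by its edges one at a time. Each merges two cycles, so $\sigma$ is an $n$-cycle. Since $c(\sigma\pi)=|\pi|+1$, the matching $\pi$ is noncrossing by (6). Euler's relation gives $|\tau|=n/2-c(\theta\iota)+1=m$.

Conversely, start with $(\tau,\pi)$. The group $\langle\theta,\iota\rangle$ is transitive because $\theta\tau$ is an $n$-cycle. By (6) there are $|\pi|+1$ faces, so the genus is $g$. Consider a connected component of the dual graph restricted to the edges $\pi$. The union of its faces is invariant under $\theta\iota$ and $\pi$, hence under $\sigma$. So there is only one component, and $\pi$ is a spanning tree.

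Finally, $\sigma p=(\theta\iota)(\pi\setminus p)$ has two cycles. By the merging argument, they are the unions of the faces in the two components of $\pi\setminus p$. They are also the two arcs into which $p$ cuts the circle $\sigma$. Thus $e\in\tau$ lies in the cut exactly when the chords $e$ and $p$ cross. ∎

*Proof of Theorem 1′.* Fix $\iota$ and give its edges independent uniform weights $x_e\in[0,1]$. Almost surely the dual graph has a unique minimum spanning tree. A spanning tree is the minimum one exactly when each of its edges is the lightest in its fundamental cut.

By Lemma 6, this condition reads $x_p<W_{\tau,x}(a,a')$ for all $p=\{a,a'\}\in\pi$. The right sides involve only the weights on $\tau=\iota\setminus\pi$. Integrating out the weights on $\pi$ and summing over spanning trees gives
$$1=\sum_\pi\int_{[0,1]^\tau}\prod_{\{a,a'\}\in\pi}W_{\tau,x}(a,a')\,dx.$$

Insert this identity into the left side of (5) and apply the bijection. The result is
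$$\sum_{\tau\in\mathrm{Sk}_g(\theta)}v(\tau)\int_{[0,1]^\tau}\ \sum_{\pi\text{ noncrossing}}\varphi_{\theta\tau\pi}(b)\prod_{\{a,a'\}\in\pi}\varphi(s_as_{a'})\,dx.$$
The inner sum equals $\varphi_{\theta\tau}((b_as_a)_a)$. This is the free Wick formula with coefficients in a free subalgebra [NS, Theorem 14.4], since the cycles of $\theta\tau\pi$ are the blocks of the Kreweras complement of $\pi$. ∎

**The planar case.** A matching $\tau$ with $k-1$ edges is a skeleton exactly when it forms a tree $T$ on the vertices. These are the splicing involutions of [AA]. The two arcs cut out by $e\in\tau$ carry the two components of $T\setminus e$. So $W_{\tau,x}(a,a')$ is the minimum weight on the tree path between the vertices of $a$ and $a'$. This is the weight matrix of [AA], and (1) becomes their formula.

**Example.** Take one color, $k=1$, $n=6$ and $g=1$. There are $\binom64=15$ skeleta. The two unmatched points are separated by no chord in six cases, by one in six cases, and by two in three cases. Formula (1) gives $6+6/2+3/3=10$, the number of gluings of a hexagon into a torus.

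**All closed surfaces.** Regard the vertices as oriented discs, and let each edge be an untwisted or a twisted ribbon, as in the GOE expansion. Count the color-preserving perfect gluings whose capped surface is connected with Euler characteristic $2-\epsilon$.

Formula (1) remains true with the following definitions. A skeleton is a partial gluing with $k-1+\epsilon$ ribbons and exactly one boundary circle. Each ribbon occupies two arcs of this circle, and it separates $a$ from $a'$ if those two arcs do. The product is read along the circle.

Only Lemma 6 needs to be checked again. Deleting the edges of a dual spanning tree merges all faces into one disc, in which the deleted edges are disjoint chords. Conversely, a noncrossing pairing can be drawn in the disc capping a skeleton, uniquely up to isotopy. This determines the twist of each new ribbon, and the chords form a dual spanning tree. A chord cuts the disc in two, and a skeleton edge lies in its fundamental cut exactly when the two sides of that edge lie in different pieces. The rest of the proof is unchanged.

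## 3. Operator-norm bounds

Let $d=(d_1,\dots,d_k)$ be positive integers with sum $2m$. Let $u_g(d)$ be the number of perfect matchings with exactly one face, for a fixed permutation with cycle lengths $d_i$. The Walsh–Lehman formula [WL] (see also [CFF]) states that
$$u_g(d)=\frac{(m-1)!}{4^g}\sum_{g_1+\dots+g_k=g}\ \prod_{i=1}^k\binom{d_i}{2g_i+1}.\tag{7}$$

Let $s=(s_1,\dots,s_r)$ be a standard semicircular system free from $\mathcal B$, and let $\mathcal A$ be the reduced free product they generate. For a word $P=b_0X(v_1)b_1\cdots X(v_p)b_p$, define
$$\partial^dP\in\mathcal A\otimes(\mathbb C^r\otimes\mathcal A)^{\otimes d}$$
as a sum over all choices of $d$ letters. Each chosen letter $X(v)$ is replaced by $\otimes\,v\,\otimes$, and the other letters are evaluated at $s$. Extend $\partial^d$ linearly, and let $|P|_d$ be the projective tensor norm of $\partial^dP$. Then
$$|P|_0=\|P(s)\|,\qquad |PQ|_d\le\sum_{i+j=d}|P|_i\,|Q|_j.\tag{8}$$

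**Proposition 7.** *If $m\ge1$, then for all polynomials $P_1,\dots,P_k$,*
$$|\kappa_g(P_1,\dots,P_k)|\le\sum_{\substack{d_1,\dots,d_k\ge1\\ \sum d_i=2m}}u_g(d)\prod_{i=1}^k|P_i|_{d_i}.\tag{9}$$

*Proof.* First let the $P_i$ be words, and apply (5). A skeleton uses some number $d_i\ge1$ of the letters of $P_i$. Erasing the unused letters does not change the number of faces. So a skeleton is specified by its used letters together with one of the $u_g(d)$ one-face matchings $\tau_0$.

The used letters cut the words into subwords, which correspond to the $\mathcal A$-factors of $\bigotimes_i\partial^{d_i}P_i$. Each subword occurs unbroken in the cyclic product in (5), at a position determined by $\tau_0$. Regard each subword $\alpha$ as one point of the circle. Then $W$ becomes a matrix $W(\alpha,\alpha')$ depending only on $\tau_0$ and $x$. By Lemma 5 it is positive semidefinite with unit diagonal.

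Take a semicircular family $(s_j^\alpha)$, free from $\mathcal B$, with covariance $W(\alpha,\alpha')\delta_{jj'}$. Each tuple $s^\alpha$ is a standard semicircular system. Hence $s\mapsto s^\alpha$ defines an isometric embedding of $\mathcal A$ that fixes $\mathcal B$.

Define a multilinear functional $\Lambda_{\tau_0,x}$ as follows. It pairs the $\mathbb C^r$-factors according to $\tau_0$, embeds each $\mathcal A$-factor by its own embedding, multiplies these in cyclic order, and applies $\varphi$. Its norm is at most one. Formula (5) now reads
$$\kappa_g(P_1,\dots,P_k)=\sum_d\sum_{\tau_0}\int_{[0,1]^m}\Lambda_{\tau_0,x}\Big(\bigotimes_i\partial^{d_i}P_i\Big)\,dx.$$
The functionals do not depend on the words, so this identity extends to polynomials. It implies (9). ∎

A monomial of degree $n_i$ in the $X_j$ has $|P_i|_d\le\binom{n_i}{d}2^{n_i-d}$. Substituting (7) and using Vandermonde's identity gives, for $n\ge2m\ge 2$,
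$$|\mathrm{Map}_g(\theta,\gamma)|\le 2^{n-2m-2g}\,\frac{(n-m-1)!}{(n-2m)!}\sum_{g_1+\dots+g_k=g}\ \prod_i\binom{n_i}{2g_i+1}.$$
For $g=0$ this is the bound of [AA, Proposition 2.3.7]. The general bound (9) also captures cancellation between monomials, which Theorems 2 and 3 require.

Put $\|P\|_\rho=\sum_d\rho^d|P|_d$. Since $\sum_j\binom{d_i}{2j+1}=2^{d_i-1}$, formula (7) gives $u_g(d)\le2^{m-1}(m-1)!$. Therefore
$$|\kappa_g(P_1,\dots,P_k)|\le2^{m-1}(m-1)!\,\rho^{-2m}\prod_i\|P_i\|_\rho\qquad(m\ge1).\tag{10}$$

Now let $V=\sum_l f_l(P_l)$ be a finite sum, with self-adjoint scalar polynomials $P_l$ and smooth functions $f_l$. By [CN], the coefficients $\kappa_g(V,\dots,V)$ extend from polynomial $f_l$ by continuity in $C^\infty(I)$, where $I$ is a compact interval depending only on the $P_l$. For bounded $f_l$, these are the coefficients of the large $N$ expansion of $K^N(V,\dots,V)$.

**Corollary 8.** *If the $f_l$ are real-analytic on $\mathbb R$, then all the series $F_g$ converge in one disc, independent of $g$.*

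*Proof.* Choose a closed rectangle $\Omega$ whose interior contains $I$ and the spectra of the $P_l(s)$, and near which all $f_l$ are holomorphic.

The map $Q\mapsto\sum_d\partial^dQ$ is a homomorphism into the Banach algebra of tensor series, with concatenation as product and norm $\sum_d\rho^d\|\cdot\|$. The image of $P_l$ is $P_l(s)+O(\rho)$. For small $\rho$, its spectrum therefore lies in the interior of $\Omega$. Cauchy's formula gives $\|f(P_l)\|_\rho\le C\sup_\Omega|f|$ for all polynomials $f$.

By Runge's theorem, each $f_l$ is a uniform limit of polynomials on $\Omega$, hence also a limit in $C^\infty(I)$. Passing to the limit in (10) gives
$$|\kappa_g(V,\dots,V)|\le(2/\rho^2)^m\,(k+2g-2)!\,C_1^k\qquad(m\ge1).$$
So every $F_g$ converges for $|z|<\rho^2/(2C_1)$. ∎

## 4. Exponential words and complex potentials

### Proof of Theorem 2

Put $B=\ell_1\cdots\ell_kL^{k-2}$. The proof combines a bound on each genus with a bound on the whole sum.

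**Step 1: convergence.** The power series of the $U_i$ converge in every $L^p$ with $p<\infty$. The absolute values of all map terms, over all genera, sum to at most
$$\sum_{j\ge0}(2j-1)!!\,\frac{L^{2j}}{(2j)!}=e^{L^2/2}.$$
Hence $\kappa_g$ is well defined on exponential words and (2) holds for them.

**Step 2: each genus.** Replace each $e^{\mathrm iX(v)}$ in $U_i$ by $(1+\mathrm iX(v)/J)^J$, and call the result $U_i^{(J)}$. As $J\to\infty$, the values of $\kappa_g$ converge, by domination by the series in Step 1. We have
$$|1+\mathrm iX(v)/J|_0=(1+4|v|^2/J^2)^{1/2},\qquad|1+\mathrm iX(v)/J|_1=|v|/J.$$
So (8) gives $|U_i^{(J)}|_d\le(1+o(1))\,\ell_i^d/d!$. By (9), (7) and the multinomial theorem,
$$|\kappa_g(U_1,\dots,U_k)|\le\sum_du_g(d)\prod_i\frac{\ell_i^{d_i}}{d_i!}=\frac{L^{m-1}}{4^g}\sum_{g_1+\dots+g_k=g}\ \prod_i\frac{\ell_i^{2g_i+1}}{(2g_i+1)!}.\tag{11}$$
This bound is asymptotically attained by $U_i=e^{\mathrm i\ell_iX_1}$ as the lengths are scaled to zero, since the lowest-order terms are then the one-face maps.

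Let $\xi_1,\dots,\xi_k$ be independent and uniform on $[-1,1]$. The right side of (11) equals
$$B\,\frac{(L/2)^{2g}}{(2g)!}\ \mathbb E\Big(\sum_i\ell_i\xi_i\Big)^{2g}.$$
Minkowski's inequality bounds the expectation by $L^{2g}/(2g+1)$. Thus
$$|\kappa_g(U_1,\dots,U_k)|\le B\,\frac{(L^2/2)^{2g}}{(2g+1)!}.\tag{12}$$
This also holds when $m=0$, where it says $|\varphi(U_1(s))|\le1$.

**Step 3: the whole sum.** We claim that
$$|K^N(U_1,\dots,U_k)|\le B.\tag{13}$$
We use [AA, Theorem 2.4.5]. For a standard Gaussian vector $\zeta$ and smooth functions $f_i$ with bounded derivatives, it states that
$$\mathrm{Cum}(f_1(\zeta),\dots,f_k(\zeta))=\sum_T\mathbb E\Big[\Big(\prod_{\{i,j\}\in T}\nabla_i\cdot\nabla_j\Big)(f_1\otimes\dots\otimes f_k)(\zeta^T)\Big].$$
The sum is over trees on $[k]$, and $\zeta^T$ is a random point whose law we do not need.

Take $f_i=\mathrm{Tr}\,U_i$, and let $(H_\alpha)$ be an orthonormal basis of the Hermitian matrices. In our normalization each edge of $T$ carries a factor $1/N$. Parametrize $U_i$ by arc length $t\in[0,\ell_i]$, with unit direction $\omega_i(t)\in\mathbb R^r$. By Duhamel's formula, differentiating in $X_l$ in the direction $H_\alpha$ inserts $\mathrm i\,\omega_i(t)_lH_\alpha$ at time $t$ and integrates over $t$.

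For each edge, the sum over $l$ gives an inner product of unit vectors. The sum over $\alpha$ merges two traces:
$$\sum_\alpha\mathrm{Tr}(QH_\alpha)\,\mathrm{Tr}(Q'H_\alpha)=\mathrm{Tr}(QQ').$$
Since $T$ is a tree, what remains is a single trace of a product of contractions, of modulus at most $N$. So $T$ contributes at most $N^{2-k}\prod_i\ell_i^{\deg_T(i)}$ in absolute value. Cayley's formula $\sum_T\prod_i\ell_i^{\deg_T(i)}=B$ proves (13).

**Step 4: the remainder.** The case $h=0$ is (13), so let $h\ge1$. Put $y=L^2/(2N)$ and $a_g=y^{2g}/(2g+1)!$. By (12) and (13), the remainder is at most
$$B\min\Big(\sum_{g\ge h}a_g,\ 1+\sum_{g<h}a_g\Big).$$

If $y\le2h+1$, then $a_{g+1}/a_g\le(2h+1)/(2h+3)$ for $g\ge h$. The first entry is then at most $(h+\frac32)a_h$.

If $y>2h+1$, then $1=a_0\le\dots\le a_h$. The second entry is then at most $(h+1)a_h$.

Both bounds are at most $(2h+1)a_h=y^{2h}/(2h)!$. ∎

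### Proof of Theorem 3

The quantities $K^N(V,\dots,V)$ and $\kappa_g(V,\dots,V)$ are obtained by integrating against $\lambda^{\otimes k}$. From $L^p\le p!\,\rho^{-p}e^{\rho L}$ we get
$$\int\ell_1\cdots\ell_k\,L^p\,d|\lambda|^{\otimes k}\le p!\,\rho^{-p}M^k\qquad(p\ge0).\tag{14}$$

By (13) and (14), for $k\ge2$ the $k$th Taylor term of $N^{-2}\log Z^N$ has modulus at most $\rho^2q^k/(k(k-1))$. So the Taylor series converges for $q<1$. Since $Z^N$ is entire, it equals the exponential of $N^2$ times this series on the whole disc, and has no zeros there. This is the usual loop vertex argument [R]. Likewise, (12) and (14) show that every $F_g$ converges for $q<1$.

By Theorem 2 and (14), the left side of (3) is at most
$$\frac{\rho^{2-4h}}{(2h)!\,(2N)^{2h}}\sum_{k\ge0}\frac{(k+4h-2)!}{k!}\,q^k=\frac{\rho^{2-4h}\,(4h-2)!}{(2h)!\,(2N)^{2h}\,(1-q)^{4h-1}}.$$
Now use $(4h-2)!\le16^h\,((2h)!)^2/(12h^2)$ to obtain (3).

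For $h=\lfloor AN/2\rfloor$, Stirling's bound gives $(2h)!\,(AN)^{-2h}\le e^3\sqrt{2h}\,e^{-AN}$. Since $e^3\sqrt2/12<3$, the exponential bound follows.

To prove sharpness, fix $N$ and take $V=e^{\mathrm i\ell X_1}$ and $\rho=1/\ell$, so that $q=e\ell^2|z|$. Suppose that $Z^N$ has no zeros in $q<c$ along a sequence $\ell\to0$. The functions
$$w\mapsto\ell^2N^{-2}\log Z^N(w/\ell^2)$$
are holomorphic for $|w|<c/e$, vanish at $0$, and have real part at most $|w|$. They therefore form a normal family. As $\ell\to0$ only trees contribute, so their Taylor coefficients tend to $(-1)^{k-1}k^{k-2}/k!$. The limiting series has radius $1/e$, which forces $c\le1$. ∎

## 5. Polynomial potentials: proof of Theorem 4

Constants $C,c>0$ may change from line to line and depend only on $V,P,R,r$. Let $n_0\ge1$ bound the degrees of $V$ and $P$. Let $\mathcal H$ be the space of Hermitian $r$-tuples, with inner product $\langle X,X'\rangle=\sum_j\mathrm{Tr}X_jX_j'$. Let $Y$ be a GUE tuple. We use two known facts.

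- **Gaussian tail** [HT]. For $t\ge0$, $\ \mathbb P(\|Y\|\ge2+t)\le2rNe^{-Nt^2/2}$.
- **Hargé's inequality** [H]. Suppose a probability measure $\mu$ has a log-concave density with respect to the law of a centered Gaussian vector $Y'$. If $\bar X$ is the mean of $\mu$, then $\mu(f(X-\bar X))\le\mathbb Ef(Y')$ for every convex $f\ge0$.

We compare both the genus expansion and the true expectation with the first $N$ terms of the perturbation series. Put
$$c_{j,g}=\frac{\kappa_g(P,V,\dots,V)}{j!},\qquad c_j(N)=\sum_gN^{-2g}c_{j,g},\qquad S^N(z)=\sum_{j<N}z^jc_j(N).$$

### Step 1: $S^N$ is close to the genus expansion

Here $k=j+1$ and $m=j+2g$. By (10) with $\rho=1$,
$$|c_{j,g}|\le C^k2^m\,m!/j!\le C^k4^m(2g)!.$$
This is also true for $m=0$. Moreover $c_{j,g}=0$ unless $2m\le n_0k$, and in that range $(2g)!\le(n_0k)^{2g}$. Hence
$$\sum_g|c_{j,g}|\,k^{-2g}\le C^k.\tag{15}$$
In particular, all $\Phi_g$ converge in a common disc.

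The difference $S^N-\sum_{g<h}N^{-2g}\Phi_g$ involves only terms with $k\le N$ and $g\ge h$, or with $k>N$ and $g<h$. In both cases $N^{-2g}\le k^{-2g}(k/N)^{2h}$. Using (15) and $k^{2h}\le(2h)!\,e^k$, we get for small $|z|$
$$\Big|S^N(z)-\sum_{g<h}N^{-2g}\Phi_g(z)\Big|\le\frac{(2h)!}{N^{2h}}\sum_{j\ge0}|z|^j(eC)^{j+1}\le\frac{C\,(2h)!}{N^{2h}}.\tag{16}$$

### Step 2: the cutoff is rarely approached

Fix $\delta>0$ with $R'=2+4\delta<R$. We show that for small real $z$,
$$\mu_z(\|X\|\ge R')\le Ce^{-cN}.\tag{17}$$
It suffices to treat large $N$.

By unitary invariance, the mean of $\mu_z$ is $\bar X=(t_1I,\dots,t_rI)$. On the ball $\|X\|\le R$ we have $|\mathrm{tr}V|\le C$. Jensen's inequality therefore gives
$$N^2t_j^2\le\log\mu_z\big(e^{t_jN\mathrm{Tr}X_j}\big)\le C|z|N^2+\tfrac12N^2t_j^2-\log\mathbb P(\|Y\|\le R).$$
So $\|\bar X\|\le\delta$ for small $z$ and large $N$.

Choose $\eta\in(0,1)$ with $(1-\eta)^{-1/2}(2+\delta)\le2+2\delta$. On the ball, the Euclidean Hessian of $\mathrm{Tr}V$ is bounded uniformly in $N$, because
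$$|\mathrm{Tr}(QHQ'H')|\le\|Q\|\,\|Q'\|\,\|H\|_{\rm HS}\,\|H'\|_{\rm HS}.$$
For small $z$, the measure $\mu_z$ thus has a log-concave density with respect to the law of $Y'=(1-\eta)^{-1/2}Y$. Hargé's inequality and the Gaussian tail give
$$\delta\,\mu_z(\|X\|\ge R')\le\mu_z\big((\|X-\bar X\|-2-2\delta)_+\big)\le\mathbb E(\|Y'\|-2-2\delta)_+\le Ce^{-cN}.$$

### Step 3: $S^N$ is close to the true expectation

We iterate the inverse of the Ornstein–Uhlenbeck generator, in the spirit of [PS]. The following norms let us control $N$ iterations.

Choose $R_0$ with $\mathbb P(\|Y\|\le R_0)\ge\frac12$ for all $N$, and put $\beta=R+R_0$. For a polynomial map $f$ from $\mathcal H$ to a normed space, let $\|D^df(X)\|$ be the multilinear norm of its $d$th derivative with respect to $\|\cdot\|$. For $p\ge1$ set
$$[f]_p=\sum_{d\ge0}\frac{\beta^d}{d!}\big(\mathbb E\|D^df(Y)\|^p\big)^{1/p}.$$

Expand $f(X)$ in a Taylor series about $Y$ and average over $\|Y\|\le R_0$. This gives
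$$\sup_{\|X\|\le R}\|f(X)\|\le2[f]_1.\tag{18}$$
If $\alpha$ takes values in linear functionals on $\mathcal H$ and $w$ takes values in $\mathcal H$, the Leibniz rule and Hölder's inequality give
$$[\alpha(w)]_p\le[\alpha]_{p'}\,[w]_{p''},\qquad 1/p=1/p'+1/p''.\tag{19}$$

For scalar polynomials $f$, put
$$T_tf(X)=\mathbb Ef\big(e^{-t}X+\sqrt{1-e^{-2t}}\,Y\big),\qquad Gf=\int_0^\infty(T_tf-\mathbb Ef)\,dt.$$
Then $Gf$ is a polynomial and $D^dT_tf=e^{-dt}T_tD^df$. Since $T_t$ is a contraction on Gaussian $L^p$, the $L^p$ norm of $D^dGf$ is at most $1/d$ times that of $D^df$, for $d\ge1$. Summing over $d$,
$$[DGf]_p\le[f]_p/\beta.\tag{20}$$

Let $w=\nabla\mathrm{Tr}V$, the tuple of cyclic derivatives of $V$. Define
$$f_0=\mathrm{tr}P,\qquad f_{j+1}=(DGf_j)(w).$$
All derivatives of $f_0$ and $w$ at $Y$ have norm at most $C(1+\|Y\|)^{n_0}$, and those of order above $n_0$ vanish. The Gaussian tail gives $[f_0]_{N+1}\le C$ and $[w]_{N+1}\le C$. By (19), (20) and induction,
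$$[f_j]_{(N+1)/(j+1)}\le C^{j+1}\qquad(0\le j\le N).\tag{21}$$

Let $\mathcal L_z\psi=N^{-1}\Delta\psi-\langle X,\nabla\psi\rangle+z\langle w,\nabla\psi\rangle$. Since $\mathcal L_0$ generates $T_t$, we have $-\mathcal L_zGf_j=f_j-\mathbb Ef_j-zf_{j+1}$. Telescoping gives, for every $J\ge1$,
$$f_0=\sum_{j<J}z^j\,\mathbb Ef_j+z^Jf_J-\mathcal L_z\psi_J,\qquad\psi_J=\sum_{j<J}z^jGf_j.\tag{22}$$

First treat $z$ as a formal variable. Multiply (22) by $e^{zN\mathrm{Tr}V}$ and take Gaussian expectations. The $\mathcal L_z$ term vanishes coefficientwise, by integration by parts. As $J$ is arbitrary,
$$\sum_{j\ge0}z^j\,\mathbb Ef_j=\frac{\mathbb E[f_0\,e^{zN\mathrm{Tr}V}]}{\mathbb E[e^{zN\mathrm{Tr}V}]}$$
as formal series. By the definition of cumulants, $\mathbb Ef_j=c_j(N)$.

Now let $z$ be small and real, and take $J=N$. By (18), (20) and (21), on the ball $\|X\|\le R$ we have
$$|f_0|+|S^N(z)|+\|D\psi_N\|\le C,\qquad|z^Nf_N|\le Ce^{-N}.$$
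Let $\chi$ be the piecewise linear function of $\|X\|$ that equals $1$ up to $R'$ and $0$ from $R$ on. It is Lipschitz for the Euclidean norm, which dominates $\|\cdot\|$. Hence $\|\nabla\chi\|\le C\,\mathbf 1_{\|X\|\ge R'}$ almost everywhere. Integration by parts gives
$$\mu_z(\chi\,\mathcal L_z\psi_N)=-N^{-1}\mu_z\big(D\psi_N(\nabla\chi)\big).$$
Multiply (22) by $\chi$, integrate against $\mu_z$, and use (17). We obtain
$$|\mu_z(\mathrm{tr}P)-S^N(z)|\le Ce^{-N}+C\mu_z(\|X\|\ge R')\le Ce^{-cN}.\tag{23}$$

Since $e^{-cN}\le(2h)!\,(cN)^{-2h}$, estimates (16) and (23) prove the bound on $\mu_z(\mathrm{tr}P)$ in (4).

For the free energy, take $P=V$, so that $\Phi_g=F_g'$. The derivative of $N^{-2}\log Z^N$ is $\mu_z(\mathrm{tr}V)$, and $\log Z^N(0)=O(e^{-cN})$. Integrating from $0$ to $z$ completes the proof of (4).

### Step 4: removing the cutoff

Let $|z|\le1$ and suppose that $\Psi=\frac14\langle X,X\rangle-z\mathrm{Tr}V$ is convex. The measure $\mu$ without cutoff then has a log-concave density with respect to the law of $\sqrt2\,Y$. Write its mean as $(t_jI)_j$. Integration by parts and convexity give
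$$rN=\mu\big(\langle X,\tfrac12X+\nabla\Psi(X)\rangle\big)\ge\mu\big(\langle X,\tfrac12X+\nabla\Psi(0)\rangle\big)\ge N\sum_j\big(\tfrac12t_j^2-C|t_j|\big).$$
So the $t_j$ are bounded in terms of $V$ and $r$. Hargé's inequality now gives $\mu(e^{N\|X\|})\le e^{CN}$.

For a sufficiently large fixed $R$, it follows that
$$\mu\big((1+|\mathrm{tr}P|)\,\mathbf 1_{\|X\|>R}\big)\le e^{-N}\qquad\text{for all }N.$$
Imposing this cutoff changes the free energy and the expectation of $\mathrm{tr}P$ by $O(e^{-N})$. So (4) carries over.

### Step 5: optimality

Take $V=X_1^3$ and a small real $z\ne0$. All terms of $F_g(z)$ are nonnegative, since only even $k$ contribute. For $g\ge1$, the term $k=4g-2$ counts one-face cubic maps. By (7),
$$F_g(z)\ge z^{4g-2}\,\frac{3^{3g-2}\,(6g-4)!}{4^g\,g!\,(3g-2)!}\ge c(z)^g\,(2g)!$$
for some $c(z)>0$. Here we used $(6g-4)!\ge g!\,(3g-2)!\,(2g-2)!$.

By (4) at order $h+1$, the free-energy remainder at order $h$, multiplied by $N^{2h}$, tends to $F_h(z)$. So the factor $(2h)!$ can be improved by at most an exponential in $h$. ∎

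## References

- [AA] A. Abdesselam, G. W. Anderson, *Counting colored planar maps free-probabilistically*, arXiv:1203.3185.
- [AR] A. Abdesselam, V. Rivasseau, *Trees, forests and jungles: a botanical garden for cluster expansions*, Lecture Notes in Physics 446 (1995).
- [CFF] G. Chapuy, V. Féray, É. Fusy, *A simple model of trees for unicellular maps*, arXiv:1202.3252.
- [CGV] C.-F. Chen, J. Garza-Vargas, R. van Handel, *A new approach to strong convergence II. The classical ensembles*, arXiv:2412.00593.
- [CN] B. Collins, M. Nagatsu, *Smooth multi-trace statistics of classical ensembles: large N expansions, cumulants, and matrix integrals*, arXiv:2602.04614.
- [E] D. Eppstein, *Dynamic generators of topologically embedded graphs*, Proc. SODA (2003).
- [EM] N. Ercolani, K. McLaughlin, *Asymptotics of the partition function for random matrices via Riemann–Hilbert techniques and applications to graphical enumeration*, IMRN (2003).
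- [GK] R. Gurau, T. Krajewski, *Analyticity results for the cumulants in a random matrix model*, arXiv:1409.1705.
- [GM] A. Guionnet, É. Maurel-Segala, *Combinatorial aspects of matrix models*, ALEA 1 (2006).
- [H] G. Hargé, *A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces*, Probab. Theory Related Fields 130 (2004).
- [HT] U. Haagerup, S. Thorbjørnsen, *Random matrices with complex Gaussian entries*, Expo. Math. 21 (2003).
- [JNP] D. Jekel, E. Nikitopoulos, F. Parraud, *Asymptotic expansion for transport maps between laws of multimatrix models*, arXiv:2604.03213.
- [M] É. Maurel-Segala, *High order expansion of matrix models and enumeration of maps*, arXiv:math/0608192.
- [NS] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press (2006).
- [P] F. Parraud, *Asymptotic expansion of smooth functions in polynomials in deterministic matrices and iid GUE matrices*, arXiv:2011.04146.
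- [PS] F. Parraud, K. Schnelli, *The free energy of matrix models*, arXiv:2310.12948.
- [R] V. Rivasseau, *Constructive matrix theory*, JHEP 09 (2007) 008.
- [RW] V. Rivasseau, Z. Wang, *How to resum Feynman graphs*, Ann. Henri Poincaré 15 (2014).
- [WL] T. Walsh, A. Lehman, *Counting rooted maps by genus I, II*, J. Combin. Theory Ser. B 13 (1972).
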